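\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\osc}{osc}
\newcommand{\one}{\mathbf 1}
\newcommand{\med}{\mathfrak m}
\newcommand{\TT}{\mathfrak T_\alpha}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{\bf\Large The Pairs of Weights for Parabolic Extrapolation of
Compactness, with Applications to Parabolic Fractional Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the linear operators that are bounded for all parabolic Muckenhoupt
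weights in $A^+_{r,q}(\gamma)$. Given an arbitrary positive measurable function
$v$ and a weight $\omega\in A^+_{r,q}(\gamma)$, we find a necessary and
sufficient condition for compactness with respect to $v$ to imply compactness
with respect to $\omega$. The condition says that $v$ has bounded growth in time
on those parabolic rectangles where $\log\omega$ has bounded mean oscillation.
In particular, compactness extrapolates from $v$ to the whole class if and only
if $v^\varepsilon\in A_2^-(\gamma)$ for some $\varepsilon>0$. As an application,
for each single $\omega\in A^+_{r,q}(\gamma)$, we determine the real parabolic
BMO symbols whose parabolic fractional commutators are compact. The proofs
combine a local compactness criterion, a John--Nirenberg inequality relative to
a set, and a multiscale chaining argument.
\end{abstract}

\tableofcontents

\section{Introduction}

Parabolic Muckenhoupt weights with time lag were introduced by Kinnunen and
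Saari \cite{KS} in connection with doubly nonlinear parabolic equations, and
were developed further in \cite{KM}. They are higher-dimensional counterparts of
Sawyer's one-sided weights. This article determines between which weights the
compactness of an operator can be extrapolated in this setting.

We work in $\mathbb R^{n+1}$, with points $z=(x,t)$, and fix $p\in(1,\infty)$,
$\gamma\in(0,1)$, and $d:=n+p$. Let $\mathcal R$ be the set of all
\emph{parabolic rectangles}
\[
R=R(z,L):=Q(x,L)\times[t-L^p,t+L^p),\qquad Q(x,L):=x+[-L,L)^n,
\]
and write $l(R):=L$ and $\kappa R:=R(z,\kappa L)$. Their interiors are the open
balls of the metric $d_p((x,t),(y,s)):=\max\{\|x-y\|_\infty,|t-s|^{1/p}\}$. For
$\gamma'\in[0,1)$, set
\[
R^-(\gamma'):=Q(x,L)\times[t-L^p,t-\gamma'L^p),\qquad
R^+(\gamma'):=Q(x,L)\times[t+\gamma'L^p,t+L^p).
\]
A \emph{weight} is here any measurable function $w$ with $0<w<\infty$ almost
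everywhere; local integrability is not assumed. For $r\in[1,\infty]$, the space
$L^r_w$ has the norm $\|fw\|_{L^r}$, so that $L^r_w=L^r(w^r)$ when $r<\infty$.
For $1<r\le q<\infty$, the class $A^+_{r,q}(\gamma)$ consists of the weights
$\omega$ with
\[
[\omega]_{A^+_{r,q}(\gamma)}:=\sup_{R\in\mathcal R}
\left[\fint_{R^-(\gamma)}\omega^q\right]^{\frac1q}
\left[\fint_{R^+(\gamma)}\omega^{-r'}\right]^{\frac1{r'}}<\infty.
\]
Exchanging $R^-(\gamma)$ and $R^+(\gamma)$ gives $A^-_{r,q}(\gamma)$, and
$w\in A^-_2(\gamma)$ means that $w^{1/2}\in A^-_{2,2}(\gamma)$.

Fix $\alpha\in[0,1)$. We call $(r,q)$ \emph{admissible} if $1<r\le q<\infty$ and
$\frac1r-\frac1q=\alpha$. Let $\TT$ be the class of linear operators $T$, defined
on the space $L^\infty_{\rm c}$ of bounded functions with compact support, for
which there are an admissible pair $(r_0,q_0)$ and a nondecreasing function
$\Phi$ such that
\[
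\|Tf\|_{L^{q_0}_w}\le\Phi\left([w]_{A^+_{r_0,q_0}(\gamma)}\right)\|f\|_{L^{r_0}_w}
\quad\text{for all }w\in A^+_{r_0,q_0}(\gamma)\text{ and }f\in L^\infty_{\rm c}.
\]
We say that $T$ is \emph{compact from $L^r_w$ to $L^q_w$} if it maps
$\{f\in L^\infty_{\rm c}:\|f\|_{L^r_w}\le1\}$ to a relatively compact subset of
$L^q_w$. We say that \emph{compactness extrapolates from $(r_1,q_1,v)$ to
$(r,q,\omega)$} if every $T\in\TT$ that is compact from $L^{r_1}_v$ to
$L^{q_1}_v$ is compact from $L^r_\omega$ to $L^q_\omega$.

Extrapolation of compactness for classical weights is due to Hyt\"onen and
Lappas \cite{HL}; see \cite{LN} for Banach function spaces. The one-sided version
on the line is due to Mart\'in-Reyes and Rivera-R\'ios \cite{MR}. The closest
earlier result is the following theorem of Cao, Kong, Yang, Yuan, and Zhu
\cite[Theorem 1.1]{C}.

\begin{thmA}
Let $(r_1,q_1)$ and $(r,q)$ be admissible, $v\in A^-_{r_1,q_1}(\gamma)$, and
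$\omega\in A^+_{r,q}(\gamma)$. Then compactness extrapolates from $(r_1,q_1,v)$
to $(r,q,\omega)$.
\end{thmA}

By \cite[Remark 3.3]{C}, the conclusion fails for $v=e^t$ and $\omega\equiv1$
when $\alpha>0$. Thus some relation between $v$ and $\omega$ is needed. Our main
result identifies this relation. For $f\in L^1_{\rm loc}$, let $f_R:=\fint_Rf$
and $\osc(f;R):=\fint_R|f-f_R|$. We write $E\prec F$ if $t\le s$ for all
$(x,t)\in E$ and $(y,s)\in F$.

\begin{theorem}\label{main}
Let $(r,q)$ be admissible and $\omega\in A^+_{r,q}(\gamma)$. Let $v$ be any
weight, and let $1\le r_1\le q_1\le\infty$ satisfy
$\frac1{r_1}-\frac1{q_1}=\alpha$. Then the following are equivalent.
\begin{enumerate}
\item[\rm(i)] Compactness extrapolates from $(r_1,q_1,v)$ to $(r,q,\omega)$.
\item[\rm(ii)] For any $K\in[1,\infty)$, there exists $N\in(0,\infty)$ such that
\begin{equation}\label{cond}
\essinf_Fv\le N\esssup_Ev
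\end{equation}
whenever $R\in\mathcal R$ satisfies $\osc(\log\omega;R)\le K$ and $E\prec F$ are
subsets of $R$ of measure at least $|R|/K$.
\end{enumerate}
\end{theorem}

This yields the optimal hypothesis on $v$ in Theorem A.

\begin{corollary}\label{univ}
Let $v$, $r_1$, and $q_1$ be as in Theorem \ref{main}. Then the following are
equivalent.
\begin{enumerate}
\item[\rm(i)] Compactness extrapolates from $(r_1,q_1,v)$ to $(r,q,\omega)$ for
all admissible $(r,q)$ and all $\omega\in A^+_{r,q}(\gamma)$.
\item[\rm(ii)] Compactness extrapolates from $(r_1,q_1,v)$ to $(r,q,1)$ for some
admissible $(r,q)$.
\item[\rm(iii)] $v^\varepsilon\in A^-_2(\gamma)$ for some $\varepsilon\in(0,\infty)$.
\end{enumerate}
\end{corollary}

\begin{remark}
(i) By H\"older's inequality, $A^-_{r_1,q_1}(\gamma)\subset A_2^-(\gamma)$, so
Corollary \ref{univ} contains Theorem A. It also allows the endpoints $r_1=1$ and
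$q_1=\infty$, and weights such as $d_p(\cdot,0)^s$ for every $s\in\mathbb R$.

(ii) Every positive nondecreasing function of $t$ belongs to $A^+_{r,q}(\gamma)$.
For $\omega=e^t$, condition \eqref{cond} concerns exactly the rectangles of
bounded size. Hence, for nondecreasing $\phi$, compactness extrapolates from
$e^{\phi(t)}$ to $e^t$ if and only if $\sup_t[\phi(t+1)-\phi(t)]<\infty$. It
therefore does not extrapolate from $e^{t^3}$ to $e^t$. For this pair, \cite{MR}
observed on the line that the interpolation argument breaks down. Compactness
does extrapolate from $e^t$ to $e^{t^3}$, because $\osc(t^3;R)\gtrsim l(R)^{3p}$.

(iii) The proofs in \cite{C,HL,MR} write $\omega=\omega_0^{1-\theta}v^\theta$ with
a Muckenhoupt weight $\omega_0$, and then interpolate. Such a factorization need
not exist under \eqref{cond}. Take $\log\omega=\sum_{j\ge1}j\one_{\{t\ge j\}}$ and
$\log v=\sum_{j\ge1}j^2\one_{\{t\ge j\}}$. Each increment of $\log v$ is at most
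the square of the corresponding increment of $\log\omega$, which gives
\eqref{cond}. However, the jumps of $\log(\omega v^{-\theta})$ tend to $-\infty$
for every $\theta>0$.
\end{remark}

When $\alpha>0$, the relation between $r_1$ and $q_1$ can be dropped as well.
For a given $\omega$, set $U_{a,K}:=\{|\log\omega-a|\le K\}$.

\begin{theorem}\label{off}
Let $\alpha\in(0,1)$, $(r,q)$ be admissible, $\omega\in A^+_{r,q}(\gamma)$, $v$ be
any weight, and $r_1,q_1\in(1,\infty)$. Then compactness extrapolates from
$(r_1,q_1,v)$ to $(r,q,\omega)$ if and only if, for any $K\ge1$, there exists $N$
such that
\begin{equation}\label{cond2}
\essinf_Fv\le N|R|^{\alpha-\frac1{r_1}+\frac1{q_1}}\esssup_Ev
\end{equation}
whenever $R\in\mathcal R$, $a\in\mathbb R$, and $E\prec F$ are subsets of
$R\cap U_{a,K}$ of measure at least $|R|/K$.
\end{theorem}

For $\alpha=0$ and $r_1\ne q_1$, a case outside the range of Theorem A, our proof
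gives only the necessity of \eqref{cond2}.

We next give an application. For $\alpha\in(0,1)$ and $k\in\mathbb N$, the
\emph{parabolic fractional commutator} of \cite{C0} is
\[
[b,I^{\gamma+}_\alpha]_kf(x,t):=\int_{\{s-t>\gamma\|x-y\|_\infty^p\}}
\frac{[b(x,t)-b(y,s)]^kf(y,s)}{d_p((x,t),(y,s))^{d(1-\alpha)}}\,dy\,ds.
\]
The same formula with $k=0$ defines $I_\alpha^{\gamma+}$. As in \cite{C},
$b\in\mathrm{PBMO}$ means that $\sup_R\osc(b;R)<\infty$. We identify $\mathcal R$
with $\mathbb R^{n+1}\times(0,\infty)$, and write $R\to\infty$ if $R$ leaves every
compact subset of $\mathcal R$. This includes rectangles that shrink, expand, or
move away.

\begin{theorem}\label{comm}
Let $\alpha\in(0,1)$, $(r,q)$ be admissible, $\omega\in A^+_{r,q}(\gamma)$,
$k\in\mathbb N$, and $b\in\mathrm{PBMO}$ be real-valued. Then
$[b,I^{\gamma+}_\alpha]_k$ is compact from $L^r_\omega$ to $L^q_\omega$ if and
only if $\osc(b;R_j)\to0$ for every sequence $R_j\to\infty$ with
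$\sup_j\osc(\log\omega;R_j)<\infty$.
\end{theorem}

For $\omega\equiv1$, this is the characterization of the parabolic CMO space in
\cite[Theorem 1.4 and Lemma 2.4]{C}. For $\omega=e^t$, no vanishing is required on
large rectangles, which explains the example $b=\log(e+d_p(\cdot,0))$ of
\cite[Remark 3.3]{C}.

All three theorems use the following auxiliary criterion. It is in the spirit of
the testing conditions for compactness in \cite{HO,V}. Let
$\langle f,g\rangle:=\int fg$ and
\[
\tau(S;R):=|R|^{-1-\alpha}\sup\{|\langle Sf,g\rangle|:\ |f|,|g|\le\one_R\},
\qquad T_{a,K}:=\one_{U_{a,K}}T\one_{U_{a,K}}.
\]

\begin{proposition}\label{crit}
Let $T\in\TT$, $(r,q)$ be admissible, and $\omega\in A^+_{r,q}(\gamma)$. Then $T$
is compact from $L^r_\omega$ to $L^q_\omega$ if and only if
\begin{enumerate}
\item[\rm(a)] $\one_RT\one_R:L^\infty\to L^1$ is compact for any $R\in\mathcal R$, and
\item[\rm(b)] for any $K\ge1$, $\sup_{a\in\mathbb R}\tau(T_{a,K};R)\to0$ as
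$R\to\infty$.
\end{enumerate}
\end{proposition}

The main difficulty in Theorem \ref{main} is that \eqref{cond} gives no control
of $N$ in terms of $K$, whereas summing over the level sets of $v$ requires a
rate. We obtain a polynomial rate in Proposition \ref{poly} while using
\eqref{cond} only for a fixed $K$. To this end, we join points that are almost
simultaneous by chains of rectangles that avoid the large jumps of $\log\omega$
(Lemma \ref{chain}).

The article is organized as follows. Section \ref{s2} proves Proposition
\ref{crit}. Section \ref{s3} establishes the polynomial rate and deduces Theorem
\ref{main} and Corollary \ref{univ}. Section \ref{s4} proves Theorems \ref{off}
and \ref{comm}.

We close with some conventions. All sets are measurable, and $C$ and $c$ denote
positive constants that may change from line to line. We always write
$u:=\log\omega$ and $h:=\log v$. The uncentered maximal operator over open
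$d_p$-balls is denoted by $\M$, and
$\M^+f(z):=\sup_{L>0}\fint_{R(z,L)^+(0)}|f|$. Both are of weak type $(1,1)$. An
operator $\sum_j\one_{E_j}S_j\one_{F_j}$, with the $E_j$ pairwise disjoint and the
$F_j$ pairwise disjoint, is called \emph{block diagonal}. For $r\le q$, its norm
from $L^r_w$ to $L^q_w$ is the supremum of the norms of its terms.

\section{Proof of Proposition \ref{crit}}\label{s2}

We use three known facts. Assertion (i) below is the independence of the time lag
(\cite[Proposition 3.4]{KS} and \cite[Theorem 3.1]{KM}), applied to $\omega^q$.
Assertion (ii) follows from H\"older's inequality for $s\le1$, and from (i) and
the reverse H\"older inequality \cite[Corollary 5.3]{KM} for $s>1$; see the proof
of \cite[Lemma 3.2]{C} with $\omega_1\equiv1$. Assertion (iii) is the
extrapolation theorem \cite[Theorem 1.4]{C0}.

\begin{lemma}\label{known}
Let $1<r\le q<\infty$ and $\omega\in A^+_{r,q}(\gamma)$.
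\begin{enumerate}
\item[\rm(i)] For any $\gamma'\in(0,1)$, $[\omega]_{A^+_{r,q}(\gamma')}$ is bounded
by a nondecreasing function of $[\omega]_{A^+_{r,q}(\gamma)}$.
\item[\rm(ii)] There exists $\varepsilon_0\in(0,1)$ such that
$\omega^s\in A^+_{r,q}(\gamma)$ for all $s\in[0,1+\varepsilon_0]$.
\item[\rm(iii)] If $(r,q)$ is admissible, then every $T\in\TT$ is bounded from
$L^r_\omega$ to $L^q_\omega$.
\end{enumerate}
\end{lemma}

Let $\eta\in(0,1)$, and let $E,F\subset R$ satisfy $s-t\ge\eta l(R)^p$ for all
$(x,t)\in E$ and $(y,s)\in F$. Then $E\subset P^-(\gamma')$ and
$F\subset P^+(\gamma')$ for some rectangle $P$ with $l(P)=2l(R)$, where
$\gamma':=2^{-p-2}\eta$. Hence
\begin{equation}\label{H}
\|\omega\one_E\|_{L^q}\|\omega^{-1}\one_F\|_{L^{r'}}\le C|R|^{\frac1q+\frac1{r'}},
\end{equation}
where $C$ depends on $\eta$ and, in a nondecreasing way, on
$[\omega]_{A^+_{r,q}(\gamma)}$. If $|E|,|F|>0$, it follows that
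$\fint_E\omega\fint_F\omega^{-1}\le C|R|^2/(|E||F|)$. Since $s_+\le\log(1+e^s)$,
Jensen's inequality gives
\begin{equation}\label{Hlog}
\fint_E\fint_F[u(z)-u(z')]_+\,dz'\,dz\le C+\log\frac{|R|^2}{|E||F|}.
\end{equation}

\begin{remark}\label{trim}
The following two observations are used repeatedly.

(i) Let $T\in\TT$, $|f|,|g|\le\one_R$, and $\varepsilon\in(0,1)$. If $f$ and $g$
are replaced by $0$ on a set of measure at most $\varepsilon|R|$, then
$\langle Tf,g\rangle$ changes by at most $C\varepsilon^c|R|^{1+\alpha}$. This holds
because $T:L^{r_0}\to L^{q_0}$ is bounded and $\frac1{r_0}+\frac1{q_0'}=1+\alpha$.

(ii) Let $R_j\to\infty$ and $\varepsilon>0$. Along a subsequence, either
$|R_j|\to0$ and $\sum_{i>j}|R_i|\le\varepsilon|R_j|$, or $|R_j|\to\infty$ and
$\sum_{i<j}|R_i|\le\varepsilon|R_j|$, or the $R_j$ are pairwise disjoint. Along
this subsequence, there are pairwise disjoint sets $V_j\subset R_j$ with
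$|R_j\setminus V_j|\le\varepsilon|R_j|$. The same three cases show that
$|R_j|^{-1/r}\one_{R_j}\to0$ weakly in $L^r$ for $r\in(1,\infty)$.
\end{remark}

For $j\in\mathbb N$, define
\[
\mathcal A_jf(z):=\one_{R(0,j)}(z)\fint_{R(z,1/j)^+(0)}f.
\]
On every $L^r$ with $r\in(1,\infty)$, these operators are compact contractions,
and their adjoints converge strongly to the identity. Given $T\in\TT$, let
$\mathcal S(T)$ be the family of all operators $\one_UT\one_U$ and
$\one_UT\one_U(I-\mathcal A_j)$ with $U\subset\mathbb R^{n+1}$ and $j\in\mathbb N$.
This family is uniformly bounded from $L^r$ to $L^q$ for each admissible pair.

The next lemma uses the construction of Coifman and Rochberg \cite{CR}; see
\cite{KS} for its parabolic form.

\begin{lemma}\label{sep}
Let $T\in\TT$ and $c_0:=\frac1{2r_0'}$. For any $S\in\mathcal S(T)$, $\eta>0$, and
$F\subset\mathbb R^{n+1}$,
\[
|\langle Sf,g\rangle|\le C\eta^{c_0}\|f\|_{L^{r_0}}\|g\|_{L^{q_0'}}
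\]
whenever $f\in L^\infty_{\rm c}$ vanishes outside $F$ and $g$ vanishes outside
$\{\M^+\one_F\le\eta\}$. The constant is independent of $S$, $\eta$, and $F$.
\end{lemma}

\begin{proof}
Let $R\in\mathcal R$, $L:=l(R)$, $z\in\overline{R^-(0)}$, and $z'\in R^+(0)$. Then
$R(z',L')^+(0)\subset R(z,L'+2L)^+(0)$ for every $L'>0$. Considering $L'\ge L$ and
$L'<L$ separately, we obtain
\[
\M^+\one_F(z')\le3^d\M^+\one_F(z)+\M^+\one_{F\cap R(z,3L)^+(0)}(z').
\]
By Kolmogorov's inequality, $W:=(\M^+\one_F+\eta)^{1/2}$ therefore satisfies
$\fint_{R^+(0)}W\le CW(z)$. Thus $w:=W^{-1/r_0'}$ satisfies
$[w]_{A^+_{r_0,q_0}(\gamma)}\le C$. Taking $z$ to be the center of $R$ and using
H\"older's inequality, we also get
$|w\mathcal A_jf|^{r_0}\le C\mathcal A_j(|fw|^{r_0})$. So the $\mathcal A_j$ are
uniformly bounded on $L^{r_0}_w$, and
$|\langle Sf,g\rangle|\le C\|fw\|_{L^{r_0}}\|g/w\|_{L^{q_0'}}$. Finally, $w\le1$
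almost everywhere on $F$, and $1/w\le(2\eta)^{c_0}$ where $g\ne0$.
\end{proof}

\begin{lemma}\label{loc}
Let $T\in\TT$, and let $S_j\in\mathcal S(T)$ satisfy
$\tau_j:=\sup_R\tau(S_j;R)\to0$. Then $\|S_j\|_{L^r\to L^q}\to0$ for every
admissible $(r,q)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $V$ be bounded with $|V|>0$, let $|f|,|g|\le\one_V$, and let
$\eta\in(0,1)$. We show that
\begin{equation}\label{rest}
|\langle S_jf,g\rangle|\le C\left(\tau_j\eta^{-1-\alpha}+\eta^{c_0}\right)|V|^{1+\alpha}.
\end{equation}
The bounded open set $\Omega:=\{\M\one_V>\eta\}$ contains almost all of $V$, and
$|\Omega|\le C|V|/\eta$. By Vitali's lemma, it is covered by open balls $B_i$ with
centers $z_i$ and radii $\rho_i:=d_p(z_i,\Omega^\complement)/10$ such that the
balls $\frac15B_i$ are disjoint. Write $k\sim i$ if $B_k\cap2B_i\ne\emptyset$. In
this case $10|\rho_i-\rho_k|\le\rho_k+2\rho_i$, so $\rho_i/2\le\rho_k\le2\rho_i$ and
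$B_k\subset6B_i$. Hence $n_i:=\#\{k:k\sim i\}\le C$.

Partition $\Omega$ into sets $W_i\subset B_i$, and put $f_i:=f\one_{W_i}$ and
$g_i:=g\one_{W_i}$. Since $S_j$ is bounded, we may assume that only finitely many
of these functions are nonzero. We have
\[
\sum_i\Big|\Big\langle S_j\sum_{k\sim i}f_k,g_i\Big\rangle\Big|
\le\tau_j\sum_i|6B_i|^{1+\alpha}\le C\tau_j(|V|/\eta)^{1+\alpha}.
\]
For the other terms we use a standard random decoupling. Let $\mathcal I$ contain
each index independently with probability $\frac12$, and let $\mathcal I'$ be the
set of those $i$ for which no $k\sim i$ belongs to $\mathcal I$. Then
\[
\sum_{k\not\sim i}\langle S_jf_k,g_i\rangle
=\mathbb E\Big\langle S_j\sum_{k\in\mathcal I}f_k,
\sum_{i\in\mathcal I'}2^{1+n_i}g_i\Big\rangle.
\]
Let $F:=V\cap\bigcup_{k\in\mathcal I}W_k$, and let $z\in W_i$ with
$i\in\mathcal I'$. Since $F\cap2B_i=\emptyset$, a rectangle $R(z,L)$ can meet $F$
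only if $L\ge\rho_i$. In that case the open ball with center $z$ and radius $12L$
meets $\Omega^\complement$. Thus $\M^+\one_F(z)\le C\eta$, and Lemma \ref{sep}
completes the proof of \eqref{rest}.

\emph{Step 2.} Choosing $\eta=\eta_j\to0$ slowly, we may write the right-hand side
of \eqref{rest} as $\varepsilon_j|V|^{1+\alpha}$ with $\varepsilon_j\to0$. Let $E$
and $F$ be bounded sets of positive measure, $|f|\le\one_F$, $|g|\le\one_E$, and
$\mu:=\max\{|E|/|F|,|F|/|E|\}$. We use \eqref{rest} with $V=E\cup F$, and also the
uniform bounds for the two admissible pairs with reciprocals
$(\frac1r\pm\kappa,\frac1q\pm\kappa)$, where $\kappa>0$ is small. This gives
\[
|\langle S_jf,g\rangle|\le\min\{4\varepsilon_j\mu^2,C\mu^{-\kappa}\}
|F|^{\frac1r}|E|^{\frac1{q'}}.
\]
So the restricted weak type $(r,q)$ norms of $S_j$ tend to $0$ for every
admissible pair. Since $r\le q$, the off-diagonal Marcinkiewicz interpolation
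theorem \cite[Theorem 1.4.19]{G} gives the same for the strong type norms.
\end{proof}

\begin{lemma}\label{atv}
Let $v$ be a weight, and let $r_1,q_1\in[1,\infty]$ with
$(r_1,q_1)\ne(1,\infty)$. If $T\in\TT$ is compact from $L^{r_1}_v$ to $L^{q_1}_v$,
then Proposition \ref{crit}{\rm(a)} holds, and
$\|\one_{V_j}T\one_{V_j}\|_{L^{r_1}_v\to L^{q_1}_v}\to0$ for any pairwise disjoint
sets $V_j$.
\end{lemma}

\begin{proof}
For $H:=R\cap\{|h|\le m\}$, the operator $\one_HT\one_H:L^\infty\to L^1$ is
compact. By Remark \ref{trim}(i), it converges in norm to $\one_RT\one_R$ as
$m\to\infty$. This proves (a).

If $q_1<\infty$, then $\one_{V_j}\psi\to0$ in $L^{q_1}_v$ uniformly for $\psi$ in
a compact set, which gives the second assertion. If $q_1=\infty$, then $r_1>1$.
Were the assertion false, there would be disjointly supported unit vectors $f_j$
of $L^{r_1}_v$ with $Tf_j\to\psi\ne0$. But then $\frac1m\sum_{j\le m}f_j\to0$,
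while the images of these averages tend to $\psi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Let $T$ be compact. Then (a) holds by Lemma \ref{atv}. Let $R_j\to\infty$ and
$|f_j|,|g_j|\le\one_{R_j\cap U_{a_j,K}}$. By Remark \ref{trim}(ii),
$e^{-a_j}|R_j|^{-1/r}f_j\to0$ weakly in $L^r_\omega$. Moreover,
$e^{a_j}|R_j|^{-1/q'}g_j$ is bounded in $L^{q'}_{1/\omega}$. This gives (b).

Conversely, assume (a) and (b). We argue in two steps.

\emph{Step 1.} We show that $S:=T_{a,K}$ is compact from $L^r$ to $L^q$. Since
$S\mathcal A_j$ is compact, it suffices by Lemma \ref{loc} to prove that
\[
|R_j|^{-1-\alpha}\langle S(I-\mathcal A_j)f_j,g_j\rangle\to0
\]
for any $R_j\in\mathcal R$ and $|f_j|,|g_j|\le\one_{R_j}$. Passing to subsequences,
we need only consider two cases.

\emph{Case (1)} The $R_j$ stay in a compact subset of $\mathcal R$. The functions
$(I-\mathcal A_j)f_j$ are bounded by $2$, vanish outside a fixed rectangle
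$R\supset\bigcup_jR_j$, and tend to $0$ weakly in $L^r$. Their images under $S$
tend to $0$ weakly in $L^q$, and hence in the norm of $L^1(R)$ by (a). This
suffices because $\inf_j|R_j|>0$.

\emph{Case (2)} $R_j\to\infty$. The term $\langle Sf_j,g_j\rangle$ is handled by
(b). Let $R_j'$ be concentric with $R_j$, with $l(R'_j)=l(R_j)+2/j$, and let
$\theta_j:=|R_j|/|R_j'|$. Then $R'_j\to\infty$ and
$|\mathcal A_jf_j|\le C\theta_j\one_{R'_j}$. By (b) and the boundedness of $S$,
\[
|R_j|^{-1-\alpha}|\langle S\mathcal A_jf_j,g_j\rangle|
\le C\min\left\{\theta_j^{-\alpha}\tau(S;R'_j),\ \theta_j^{1/r'}\right\}\to0.
\]

\emph{Step 2.} For fixed $K$, we have $\sup_R\tau(T_{a,K};R)\to0$ as
$|a|\to\infty$. Indeed, (b) handles the rectangles outside a large compact subset
of $\mathcal R$, and $|U_{a,K}\cap B|\to0$ for every bounded set $B$. By Lemma
\ref{loc}, $\|T_{a,K}\|_{L^r\to L^q}\to0$ as $|a|\to\infty$.

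Let $X:=\omega T\omega^{-1}:L^r\to L^q$, $Y_k:=\{k\le u<k+1\}$, and
$X_{k,m}:=\one_{Y_k}X\one_{Y_{k+m}}$ for $k,m\in\mathbb Z$. Then
\[
X_{k,m}=\left(e^{-k}\omega\one_{Y_k}\right)T_{k,|m|+1}
\left(e^k\omega^{-1}\one_{Y_{k+m}}\right).
\]
So $X_{k,m}$ is compact, and its norm tends to $0$ as $|k|\to\infty$ for fixed
$m$. The block diagonal operator $X_m:=\sum_kX_{k,m}$ is therefore compact. The
bounds for $T$ with the weights $\omega^{1\pm\varepsilon_0}$ give
$\|X_{k,m}\|\le Ce^{-\varepsilon_0|m|}$. Hence $X=\sum_mX_m$ converges in norm, and
$X$ is compact.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{univ}}\label{s3}

In this section, $\omega\in A^+_{r,q}(\gamma)$ is fixed. We first prove two lemmas
about $u$. We then use them to turn \eqref{cond} into a quantitative estimate for
$h$, from which the theorem follows.

Let $G\subset R\in\mathcal R$, and let $[t_-,t_+]$ be the smallest closed interval
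containing the time coordinates of the points of $G$. We say that $G$ is
\emph{$K$-regular in $R$} if
\begin{equation}\label{reg}
\osc(u;P)\le K\left[1+\frac{d_p(P,G)}{l(P)}\right]^d
\end{equation}
for every $P\in\mathcal R$ contained in
$3R\cap\{t_--l(R)^p/K\le t\le t_++l(R)^p/K\}$. The empty set is regarded as
$K$-regular. Subsets of $K$-regular sets are $K$-regular.

\begin{lemma}\label{regular}
For any $K_0\ge1$ and $\varepsilon\in(0,1)$, there exists $K\ge1$ such that every
set $V:=R\cap U_{a,K_0}$ has a subset $G$ that is $K$-regular in $R$ and satisfies
$|V\setminus G|\le\varepsilon|R|$.
\end{lemma}

\begin{proof}
We may assume that $|V|>\varepsilon|R|$. Choose $t_1<t_2$ so that
$V_1:=V\cap\{t<t_1\}$ and $V_2:=V\cap\{t>t_2\}$ both have measure
$\varepsilon|R|/4$. Let $\sigma:=\varepsilon l(R)^p/8$ and
$\Sigma:=3R\cap\{t_1+\sigma\le t\le t_2-\sigma\}$. Applying \eqref{H} in $3R$ to
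the pairs $(V_1,\Sigma)$ and $(\Sigma,V_2)$, we find that
\[
\int_\Sigma|u-a|\le\int_\Sigma\left[e^{q(u-a)}+e^{-r'(u-a)}\right]\le C|R|,
\]
with $C$ independent of $R$ and $a$. Let $G$ be the set of points of $V$ at which
$t_1+2\sigma\le t\le t_2-2\sigma$ and $\M((u-a)\one_\Sigma)\le K_1$. Then
$|V\setminus G|\le(\frac34\varepsilon+C/K_1)|R|\le\varepsilon|R|$ if $K_1$ is large.
For $P\subset\Sigma$, we have
\[
\osc(u;P)\le2\fint_P|u-a|\le CK_1\left[1+\frac{d_p(P,G)}{l(P)}\right]^d.
\]
It remains to take $K:=\max\{CK_1,8/\varepsilon\}$.
\end{proof}

For $y\in\mathbb R^n$ and a bounded interval $I=[s,s')$, let
\[
P(y,I):=Q\left(y,(|I|/2)^{1/p}\right)\times I\in\mathcal R
\quad\text{and}\quad O(y,I):=\osc(u;P(y,I)).
\]
We denote the first quarter of $I$ by $I^\flat$ and the last quarter by $I^\sharp$.

\begin{lemma}\label{step}
There exists $C_0\in\mathbb N$ with the following property. If $J$ is a positive
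multiple of $16$ and $I$ is split into consecutive intervals $I_1,\dots,I_J$ of
equal length, then, for any $y\in\mathbb R^n$,
\[
\sum_{J/4<j\le3J/4}O(y,I_j)\le C_0[J+O(y,I)].
\]
\end{lemma}

\begin{proof}
Let $P_j:=P(y,I_j)$ and $u_j:=u_{P_j}$. By \eqref{Hlog}, applied to $P_{j-2}$ and
$P_j$ inside $P(y,I_{j-2}\cup I_{j-1}\cup I_j)$, we have
$\fint_{P_j}(u_{j-2}-u)_+\le C$. Hence
\[
O(y,I_j)\le2\fint_{P_j}|u-u_{j-2}|\le2(u_j-u_{j-2})+C.
\]
The sum in the lemma is thus at most
$2(u_{3J/4}+u_{3J/4-1}-u_{J/4}-u_{J/4-1})+CJ$. Let $E$ and $F$ be the parts of
$P(y,I)$ over the first and the last sixteenth of $I$. For $J/4-1\le j\le3J/4$,
the rectangle $P_j$ is separated in time from both by at least $|I|/16$. So
\eqref{Hlog} gives $u_E-C\log J\le u_j\le u_F+C\log J$. Since
$|u_F-u_E|\le32\,O(y,I)$, the lemma follows.
\end{proof}

\emph{From here through Lemma \ref{decay}, we assume Theorem
\ref{main}{\rm(ii)}.} Constants may depend on $v$, $\omega$, and $K$, but not on
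the rectangles and sets involved. For $0<|E|<\infty$, fix a median $\med(E)$ of
$h$ on $E$. Applying \eqref{cond} to $E\cap\{h\le\med(E)\}$ and
$F\cap\{h\ge\med(F)\}$, we obtain
\begin{equation}\label{med}
\med(F)\le\med(E)+C_K\quad\text{if }E\prec F,\ \ E\cup F\subset P,\ \
|E|,|F|\ge\frac{|P|}K,\ \text{ and }\osc(u;P)\le K.
\end{equation}

\begin{lemma}\label{chain}
Let $G$ be $K$-regular in $R$, and let $(x,t),(x',t')\in G$ with $t<t'$. Let $I$
be the middle third of $[t,t')$ and $\Theta:=2+\|x-x'\|_\infty|I|^{-1/p}$. Then
\[
\med(P(x',I^\sharp))\le\med(P(x,I^\flat))+C\Theta^C.
\]
\end{lemma}

\begin{proof}
Since $p>1$, we can fix an integer $\Lambda\ge2$ such that $J:=16C_0\Lambda$
satisfies $J^{1/p}\le\Lambda/2$. Let $c_1:=2^{-1/p}(1-4^{-1/p})$.

A \emph{path of order $k$} is a sequence $\mathbf y=(y_0,\dots,y_{\Lambda^k})$ in
$\mathbb R^n$. If $k\ge1$, its \emph{junctions} $\xi_i:=y_{i\Lambda^{k-1}}$,
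$0\le i\le\Lambda$, divide it into paths $\mathbf y^1,\dots,\mathbf y^\Lambda$ of
order $k-1$, where $\mathbf y^i$ runs from $\xi_{i-1}$ to $\xi_i$. Define a
probability measure by $\nu_{\mathbf y}:=\delta_{y_0}$ if $k=0$, and by
\[
\nu_{\mathbf y}:=\frac1{2(\Lambda+1)}\sum_{i=0}^\Lambda\delta_{\xi_i}
+\frac1{2\Lambda}\sum_{i=1}^\Lambda\nu_{\mathbf y^i}
\]
if $k\ge1$. For an interval $H$, let
$\Psi(\mathbf y,H):=\int O(y,H)\,d\nu_{\mathbf y}(y)$.

\emph{Step 1.} We claim that, for any $K_1\ge J/2$, there exists $N_1$ with the
following property. If $\mathbf y$ is a path of any order $k$, and $H$ is an
interval such that
\begin{equation}\label{path}
\Psi(\mathbf y,H)\le K_1\quad\text{and}\quad
\max_i\|y_i-y_{i-1}\|_\infty\le c_1\left(J^{-k}|H|\right)^{1/p},
\end{equation}
then
\begin{equation}\label{cost}
\med(P(y_{\Lambda^k},H^\sharp))\le\med(P(y_0,H^\flat))+(3\Lambda)^kN_1.
\end{equation}
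We take $N_1>0$ to be the constant in \eqref{med} for the parameter
$\max\{2(\Lambda+1)K_1,(4J)^{d/p}\}$, and use induction on $k$. If $k=0$, both
rectangles in \eqref{cost} lie in $P(y_0,H)$, and \eqref{med} applies.

Let $k\ge1$, and split $H$ into equal consecutive intervals $H_1,\dots,H_J$. By
\eqref{path},
\[
O(\xi_i,H)\le2(\Lambda+1)K_1\quad(0\le i\le\Lambda)\qquad\text{and}\qquad
\sum_{i=1}^\Lambda\Psi(\mathbf y^i,H)\le2\Lambda K_1.
\]
We integrate Lemma \ref{step} against each $\nu_{\mathbf y^i}$. Since
$\Lambda\le J/4$, this gives
\[
\sum_{J/4\le s<J/2}\ \sum_{i=1}^\Lambda\Psi(\mathbf y^i,H_{s+i})
\le C_0\Lambda(J+2K_1).
\]
For some $s$, the inner sum is therefore at most $J/4+K_1/2\le K_1$. For this
$s$, each pair $(\mathbf y^i,H_{s+i})$ satisfies \eqref{path} with $k-1$ in place
of $k$. By induction,
\[
\med(P(\xi_i,H_{s+i}^\sharp))\le\med(P(\xi_{i-1},H_{s+i}^\flat))+(3\Lambda)^{k-1}N_1
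\qquad(1\le i\le\Lambda).
\]
Next we apply \eqref{med} inside $P(\xi_i,H)$. The median increases by at most
$N_1$ in each of the following passages:
\begin{itemize}
\item from $P(\xi_0,H^\flat)$ to $P(\xi_0,H^\flat_{s+1})$;
\item from $P(\xi_i,H^\sharp_{s+i})$ to $P(\xi_i,H^\flat_{s+i+1})$, for $0<i<\Lambda$;
\item from $P(\xi_\Lambda,H^\sharp_{s+\Lambda})$ to $P(\xi_\Lambda,H^\sharp)$.
\end{itemize}
Adding all these inequalities gives \eqref{cost}, because
$\Lambda(3\Lambda)^{k-1}+\Lambda+1\le(3\Lambda)^k$.

\emph{Step 2.} By \eqref{reg}, $O(x,I)+O(x',I)\le C$, and $O(y,I)\le C\Theta^d$ for
all $y$ on the segment $[x,x']$. Let $k_0$ be the least integer with
$(2\Lambda)^{k_0}\ge\Theta^d$, and let $k$ be the least integer with
$c_12^k\ge\Theta\Lambda^{k_0}$. Then $k\ge k_0\ge1$ and $2^k\le C\Theta^{d+1}$.

Let $\mathbf y$ be the path of order $k$ that stays at $x$ during its first
$\Lambda^k-\Lambda^{k-k_0}$ steps and then moves to $x'$ in $\Lambda^{k-k_0}$ equal
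steps. Each step has length at most
\[
\Theta\Lambda^{k_0-k}|I|^{1/p}\le c_1(2/\Lambda)^k|I|^{1/p}
\le c_1\left(J^{-k}|I|\right)^{1/p}.
\]
In the first $k_0$ stages of the recursion defining $\nu_{\mathbf y}$, all
junctions equal $x$ or $x'$, and only the last subpath can be nonconstant. Thus
$\nu_{\mathbf y}(\mathbb R^n\setminus\{x,x'\})\le(2\Lambda)^{-k_0}\le\Theta^{-d}$.
Consequently $\Psi(\mathbf y,I)\le C$, with $C$ independent of $\Theta$. Step 1
with $H=I$ now proves the lemma, since $(3\Lambda)^k\le C\Theta^C$.
\end{proof}

To pass from medians to arbitrary sets, we need an inequality of
John--Str\"omberg type \cite{S}. Parabolic inequalities of this type, under a
hypothesis on all rectangles, appear in \cite{KMY,KKYY}. We adapt the usual
stopping time argument to a hypothesis on the rectangles meeting a given set.

A \emph{dyadic box} of side $\ell=2^k$, $k\in\mathbb Z$, is the product $\Delta$ of
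a dyadic cube of side $\ell$ and a dyadic interval of length
$\sigma:=2^{\lfloor kp\rfloor}$. These boxes are nested, and $\sigma$ is at least
halved from a box to its children. Let $\Delta^\uparrow:=\Delta+(0,2\sigma)$ and
$\Delta^\downarrow:=\Delta-(0,2\sigma)$. Let $\Delta^*\in\mathcal R$ be concentric
with $\Delta$, with $l(\Delta^*)=3\ell$.

\begin{lemma}\label{JN}
Let $G\subset\mathbb R^{n+1}$, and let $\Delta_0$ be a dyadic box. Assume that
$\osc(u;\Delta^*)\le K$ for every dyadic $\Delta\subset\Delta_0$ that meets $G$.
Then, for any $\lambda>0$, each of the sets
\[
G\cap\Delta_0\cap\{h>\med(\Delta_0^\downarrow)+\lambda\}\quad\text{and}\quad
G\cap\Delta_0\cap\{h<\med(\Delta_0^\uparrow)-\lambda\}
\]
has measure at most $2e^{-c\lambda}|\Delta_0|$.
\end{lemma}

\begin{proof}
We treat the first set. For the second, reverse time and replace $h$ by $-h$ in
the argument. Let $\eta>0$, let $\Delta\subset\Delta_0$ meet $G$, and put
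$\widetilde\Delta:=\Delta\cup(\Delta-(0,\sigma))$. Then
$\Delta^\downarrow\prec\widetilde\Delta$. By \eqref{cond} in $\Delta^*$, there is
$N>0$, independent of $\Delta$, such that
\[
F:=\widetilde\Delta\cap\{h>\med(\Delta^\downarrow)+N\}
\quad\text{satisfies}\quad|F|\le\eta|\Delta|.
\]
Consider the maximal dyadic boxes $\Delta_1\subsetneq\Delta$ with
$\med(\Delta_1^\downarrow)>\med(\Delta^\downarrow)+N$. Since
$\Delta_1^\downarrow\subset\widetilde\Delta$, at least half of
$\Delta_1^\downarrow$ lies in $F$. So the parent of $\Delta_1$ lies in
$\{\M\one_F>c\}$, where $c$ depends only on $n$ and $p$. We fix $\eta$ so small
that these parents cover at most half of $\Delta$.

The maximal ones among these parents are disjoint proper subboxes $\Delta_2$ of
$\Delta$ with $\med(\Delta_2^\downarrow)\le\med(\Delta^\downarrow)+N$. Almost
everywhere on the rest of $\Delta$ we have $h\le\med(\Delta^\downarrow)+N$, because
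$\med(\Delta_1^\downarrow)\to h(z)$ when $\Delta_1$ shrinks to a point $z$ of
approximate continuity of $h$ with respect to $d_p$. We start with $\Delta_0$ and
repeat this construction in those boxes $\Delta_2$ that meet $G$. After $k$ steps,
we obtain
$|G\cap\Delta_0\cap\{h>\med(\Delta_0^\downarrow)+kN\}|\le2^{-k}|\Delta_0|$.
\end{proof}

\begin{proposition}\label{poly}
Let $G$ be $K$-regular in $R$, $B\in\mathcal R$, and $\delta\in(0,1)$. If
$E\prec F$ are subsets of $G\cap B$ of measure at least $\delta|B|$, then
\[
\essinf_Fh\le\esssup_Eh+C\delta^{-C}.
\]
\end{proposition}

\begin{proof}
We may assume that $L:=l(B)\le l(R)$, since otherwise $B$ can be replaced by $R$.
Let the time $t_0$ separate $E$ from $F$. We remove from both sets the points with
$|t-t_0|\le\delta L^p$, which leaves $|E|,|F|\ge\delta|B|/2$.

Let $\ell$ be the largest power of $2$ with $\ell^p\le c_2\delta L^p$. Here
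$c_2\le\frac19$ is so small, depending on $K$, that \eqref{reg} applies to
$\Delta^*$ for all dyadic boxes $\Delta$ of side at most $\ell$ that meet $G$.
There are dyadic boxes $\Delta_E$ and $\Delta_F$ of side $\ell$ with
$|E\cap\Delta_E|\ge c\delta|\Delta_E|$ and $|F\cap\Delta_F|\ge c\delta|\Delta_F|$.
By Lemma \ref{JN},
\begin{equation}\label{ends}
\med(\Delta_E^\uparrow)\le\esssup_Eh+C\log\frac2\delta\quad\text{and}\quad
\essinf_Fh\le\med(\Delta_F^\downarrow)+C\log\frac2\delta.
\end{equation}

Pick $(x,t)\in E\cap\Delta_E$ and $(x',t')\in F\cap\Delta_F$. Put $s:=(t'-t)/3$ and
$I:=[t+s,t+2s)$, and note that $2\delta L^p\le3s\le2L^p$. Let
$P_i:=P(x,[t+2^{-i}s,t+2^{1-i}s))$, and let $i_0$ be the largest integer with
$2^{-i_0}s\ge3\ell^p$. Then $1\le i_0\le C\log\frac2\delta$ and
\[
\Delta_E^\uparrow\prec P_{i_0}\prec\dots\prec P_1\prec P(x,I^\flat).
\]
Any two consecutive sets in this list lie in a rectangle $P(x,[t,t+2^{1-i}s))$,
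with $0\le i\le i_0$, of comparable measure. This rectangle meets $G$, so the mean
oscillation of $u$ on it is at most $K$ by \eqref{reg}. From \eqref{med}, and the
symmetric argument at $(x',t')$, we get
\[
\med(P(x,I^\flat))\le\med(\Delta_E^\uparrow)+C\log\frac2\delta\quad\text{and}\quad
\med(\Delta_F^\downarrow)\le\med(P(x',I^\sharp))+C\log\frac2\delta.
\]
We combine these with \eqref{ends} and Lemma \ref{chain}, in which
$\Theta\le C\delta^{-1/p}$.
\end{proof}

We now convert this into an estimate for operators. The underlying principle, that
two sets which are never dense in the same cube can be separated by a weight, goes
back to Garnett and Jones \cite{GJ}.

\begin{lemma}\label{decay}
Let $T\in\TT$, $G$ be $K$-regular in $R$, and $\lambda\ge1$. Let $E,F\subset G$
satisfy $\essinf_Fh\ge\esssup_Eh+\lambda$. If $|f|\le\one_F$ and $|g|\le\one_E$,
then
\[
|\langle Tf,g\rangle|\le C\lambda^{-c}(|E|+|F|)^{1+\alpha}.
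\]
\end{lemma}

\begin{proof}
Since $T$ is bounded, we may assume that $\lambda$ is large. By Proposition
\ref{poly}, there is $\delta=C\lambda^{-c}$ such that
\begin{equation}\label{min}
\min\{|E'|,|F'|\}<\delta|B|\quad\text{whenever }B\in\mathcal R,\
E'\subset E\cap B,\ F'\subset F\cap B,\text{ and }E'\prec F'.
\end{equation}
Let $\eta:=\delta^{1/(2+d/p)}$, so that $4\delta\le\eta\le1$, and let
$E_1:=E\cap\{\M^+\one_F>\eta\}$.

For $z\in E_1$, choose a rectangle $R_z$ centered at $z$ with
$|F\cap R_z^+(0)|>\eta|R_z|/2$, and let $B_z:=(\eta/2)^{1/p}R_z$. The part of
$F\cap R_z$ that is later than all of $B_z$ has measure at least
$\eta|R_z|/4\ge\delta|R_z|$. So \eqref{min} gives
$|E\cap B_z|\le\delta|R_z|=C\eta^2|B_z|$. All $B_z$ lie in $\{\M\one_F>\eta/2\}$, a
set of measure at most $C|F|/\eta$. Vitali's lemma, applied to the rectangles
$\frac15B_z$, now yields $|E_1|\le C\eta|F|$. Using the boundedness of $T$ for
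$g\one_{E_1}$ and Lemma \ref{sep} for $g\one_{E\setminus E_1}$, we conclude that
\[
|\langle Tf,g\rangle|\le C\eta^{\frac1{q_0'}}|F|^{1+\alpha}
+C\eta^{c_0}|F|^{\frac1{r_0}}|E|^{\frac1{q_0'}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove (ii)$\implies$(i). Let $T\in\TT$ be compact from $L^{r_1}_v$ to
$L^{q_1}_v$. By Lemma \ref{atv}, it suffices to verify Proposition \ref{crit}(b).
Suppose that it fails. Then there are $K_0\ge1$, $\tau_0>0$, $R_j\to\infty$,
$a_j\in\mathbb R$, and $|f_j|,|g_j|\le\one_{R_j\cap U_{a_j,K_0}}$ with
$|\langle Tf_j,g_j\rangle|\ge2\tau_0|R_j|^{1+\alpha}$. By Remark \ref{trim} and
Lemma \ref{regular}, we may pass to a subsequence and discard a small fixed
proportion of each $R_j$ so that
\begin{equation}\label{bubble}
|f_j|,|g_j|\le\one_{G_j}\quad\text{and}\quad
|\langle Tf_j,g_j\rangle|\ge\tau_0|R_j|^{1+\alpha}.
\end{equation}
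Here the $G_j$ are pairwise disjoint, $G_j$ is $K$-regular in $R_j$ with $K$
independent of $j$, and $h$ is bounded on each $G_j$. By Lemma \ref{atv},
$\delta_j:=\|\one_{G_j}T\one_{G_j}\|_{L^{r_1}_v\to L^{q_1}_v}\to0$.

Fix $j$ and $i_0\in\mathbb N$, and set
\[
H_{i,k}:=G_j\cap\{2^ik\le h<2^i(k+1)\},\qquad
\beta_i(k,k'):=\left|\left\langle T(f_j\one_{H_{i,k'}}),g_j\one_{H_{i,k}}\right\rangle\right|.
\]
For real numbers $s$ and $s'$, let
$e_i:=\lfloor2^{-i}s'\rfloor-\lfloor2^{-i}s\rfloor$. Either $e_{i_0}\le1$, or there
is a unique $i\ge i_0$ with $e_i\ge2$ and $e_{i+1}\le1$, and then $e_i\in\{2,3\}$.
These alternatives are exclusive, and they partition the pairs of values of $h$
into products of dyadic intervals. Only finitely many of these products
contribute, because $h$ is bounded on $G_j$. Therefore
\[
|\langle Tf_j,g_j\rangle|\le\sum_{m\le1}\sum_k\beta_{i_0}(k,k+m)
+\sum_{i\ge i_0}\sum_{m\in\{2,3\}}\sum_k\beta_i(k,k+m)=:\mathrm I+\mathrm{II}.
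\]
Lemma \ref{decay} with $\lambda=2^i$ gives
\[
\mathrm{II}\le C\sum_{i\ge i_0}2^{-ci}\sum_k|H_{i,k}|^{1+\alpha}
\le C2^{-ci_0}|R_j|^{1+\alpha}.
\]
Since $\frac1{r_1}+\frac1{q_1'}=1+\alpha\ge1$, H\"older's inequality gives
\[
\mathrm I\le\delta_j\sum_{m\le1}e^{2^{i_0}(m+1)}
\sum_k|H_{i_0,k+m}|^{\frac1{r_1}}|H_{i_0,k}|^{\frac1{q_1'}}
\le C_{i_0}\delta_j|R_j|^{1+\alpha}.
\]
Taking first $i_0$ and then $j$ large, we contradict \eqref{bubble}. This proves
(i).

Next, suppose that (ii) fails for some $K$. Then there are $R_j\in\mathcal R$ with
$\osc(u;R_j)\le K$, and subsets $E_j\prec F_j$ of $R_j$ of measure at least
$|R_j|/K$, such that
\[
\essinf_{F_j}v>2^j\esssup_{E_j}v.
\]
We have $R_j\to\infty$. Otherwise, along a subsequence, $E_j$ and $F_j$ would lie
in a fixed rectangle and have measures bounded below, and this is incompatible
with $0<v<\infty$ almost everywhere.

Let $a_j:=u_{R_j}$. We pass to a subsequence as in Remark \ref{trim}(ii), with
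$\varepsilon=1/(8K)$. From $E_j$ and $F_j$ we remove the points outside $V_j$, the
points where $|u-a_j|>8K^2$, and the points whose time is within $l(R_j)^p/(4K)$
of a time separating the two sets. This leaves $|E_j|,|F_j|\ge|R_j|/(2K)$. Define
the block diagonal operator
\[
Tf:=\sum_j|R_j|^{\alpha-1}\one_{E_j}\int_{F_j}f.
\]
Its $j$-th term has norm
$|R_j|^{\alpha-1}\|w\one_{E_j}\|_{L^q}\|w^{-1}\one_{F_j}\|_{L^{r'}}$ from $L^r_w$ to
$L^q_w$. So $T\in\TT$ by \eqref{H}. From $L^{r_1}_v$ to $L^{q_1}_v$, the $j$-th
term has rank one and norm at most $2^{-j}$, so $T$ is compact between these
spaces. On the other hand, the functions $e^{-a_j}|R_j|^{-1/r}\one_{F_j}$ are
bounded in $L^r_\omega$. Their images have disjoint supports and $L^q_\omega$ norms
bounded below. Thus $T$ is not compact from $L^r_\omega$ to $L^q_\omega$, and (i)
fails.
\end{proof}

By Theorem \ref{main}, both (i) and (ii) of Corollary \ref{univ} say that
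\eqref{cond} holds with no restriction on $R$. That such a condition is equivalent
to (iii) is essentially known from the median characterizations of BMO with time
lag \cite{KMY,KKYY,LV} together with \cite{KS}. We include the short deduction
from Lemma \ref{JN}.

\begin{proof}[Proof of Corollary \ref{univ}]
Assume (iii), so that $v^{-\varepsilon/2}\in A^+_{2,2}(\gamma)$. Let $E\prec F$ be
subsets of $R$ of measure at least $|R|/K$. Removing at most half of each set, we
create a time gap of length $l(R)^p/K$. Then \eqref{H} for $v^{-\varepsilon/2}$
gives $(\essinf_Fv/\esssup_Ev)^{\varepsilon/2}\le C$. So (i) holds by Theorem
\ref{main}, and (i) trivially implies (ii).

Assume (ii). By Theorem \ref{main}, Lemma \ref{JN} applies with $u=0$ and
$G=\mathbb R^{n+1}$. Hence there is $\varepsilon>0$ such that, for all dyadic
boxes $\Delta$,
\[
\fint_\Delta v^\varepsilon\le Ce^{\varepsilon\med(\Delta^\downarrow)}
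\quad\text{and}\quad
\fint_\Delta v^{-\varepsilon}\le Ce^{-\varepsilon\med(\Delta^\uparrow)}.
\]
Given $R$, let $\ell$ be the largest power of $2$ with $3\ell^p\le\gamma l(R)^p$.
Boundedly many boxes of side $\ell$ meet $R$. If $\Delta_1$ is one that meets
$R^-(\gamma)$ and $\Delta_2$ is one that meets $R^+(\gamma)$, then
$\Delta_1^\uparrow\prec\Delta_2^\downarrow$, and both of these lie in $2R$. By
\eqref{med}, $\med(\Delta_2^\downarrow)\le\med(\Delta_1^\uparrow)+C$. Summing over
such pairs gives
$\fint_{R^+(\gamma)}v^\varepsilon\fint_{R^-(\gamma)}v^{-\varepsilon}\le C$, which is
(iii).
\end{proof}

\section{Proofs of Theorems \ref{off} and \ref{comm}}\label{s4}

Both results follow from Proposition \ref{crit}. Proposition \ref{poly} is not
needed here.

\begin{proof}[Proof of Theorem \ref{off}]
If \eqref{cond2} fails for some $K$, we choose $R_j$, $a_j$, $E_j$, and $F_j$
violating it with $N=2^j$. We then repeat the construction in the proof of Theorem
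\ref{main}, with these numbers $a_j$. The $j$-th term of $T$ now has norm at most
\[
|R_j|^{\alpha-\frac1{r_1}+\frac1{q_1}}\frac{\esssup_{E_j}v}{\essinf_{F_j}v}\le2^{-j}
\]
from $L^{r_1}_v$ to $L^{q_1}_v$, and the rest of the argument is unchanged.

Conversely, assume \eqref{cond2}, and let $T\in\TT$ be compact from $L^{r_1}_v$ to
$L^{q_1}_v$. Proposition \ref{crit}(a) holds by Lemma \ref{atv}. If (b) fails, we
again obtain \eqref{bubble}, with disjoint sets $G_j\subset R_j\cap U_{a_j,K_0}$
and with $\delta_j\to0$. Cut $R_j$ into $m$ layers of equal duration, and let
$G^1\prec\dots\prec G^m$ be the corresponding parts of $G_j$. Consider the terms
$\langle T(f_j\one_{G^{i'}}),g_j\one_{G^i}\rangle$.

The terms with $i'<i$ vanish by Lemma \ref{sep}, since $\M^+\one_{G^{i'}}=0$ on
$G^i$. The terms with $i'=i$ sum to at most $Cm^{-\alpha}|R_j|^{1+\alpha}$ in
absolute value.

Let $i<i'$ and $\varepsilon\in(0,\frac12)$. If $G^i$ or $G^{i'}$ has measure at most
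$\varepsilon|R_j|$, the term is at most $C\varepsilon^c|R_j|^{1+\alpha}$. Otherwise,
choose $E\subset G^i$ and $F\subset G^{i'}$ of measure $\varepsilon|R_j|$ such that
$v\ge\esssup_Ev$ on $G^i\setminus E$ and $v\le\essinf_Fv$ on $G^{i'}\setminus F$. By
Remark \ref{trim}(i) and \eqref{cond2}, the term is at most
$(C\varepsilon^c+N\delta_j)|R_j|^{1+\alpha}$, where $N$ depends on $\varepsilon$ and
$K_0$ but not on $j$.

Thus $\tau_0\le Cm^{-\alpha}+m^2(C\varepsilon^c+N\delta_j)$. Letting $j\to\infty$,
then $\varepsilon\to0$, and then $m\to\infty$ gives a contradiction.
\end{proof}

For commutators, we need one elementary lemma.

\begin{lemma}\label{net}
Let $\Sigma$ be a nonempty convex subset of $R\in\mathcal R$, $\kappa\in(0,1]$, and
$\rho:=\kappa l(R)$. Assume that $\osc(b;R(z,\rho))\le\varepsilon$ for all
$z\in\Sigma$. Then $\int_\Sigma|b-\beta|\le C_\kappa\varepsilon|R|$, where $\beta$ is
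the mean of $b$ over one of these rectangles.
\end{lemma}

\begin{proof}
A maximal $\frac\rho4$-separated set $\{z_i\}\subset\Sigma$ has at most $C_\kappa$
points, and the open balls of radius $\frac\rho4$ about them cover $\Sigma$. Since
$\Sigma$ is connected, any two of these points are joined by a chain of such
points with consecutive distances less than $\frac\rho2$. For consecutive points,
the rectangles $R(z_i,\rho)$ share a ball of radius $\frac\rho2$, so the means of
$b$ over them differ by at most $C\varepsilon$. Summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comm}]
The operator $T:=[b,I_\alpha^{\gamma+}]_k$ belongs to $\TT$ by
\cite[Theorems 1.9 and 3.9]{C0}; see also \cite[Lemmas 2.1 and 2.2]{C}. By the
John--Nirenberg inequality, its kernel belongs to $L^1(R\times R)$ for every $R$.
Approximating the kernel in $L^1(R\times R)$ by finite sums of products, we obtain
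Proposition \ref{crit}(a).

We first prove the sufficiency. By Remark \ref{trim}(i) and Lemma \ref{regular},
it is enough to show that $\langle Tf_j,g_j\rangle=o(|R_j|^{1+\alpha})$ whenever
$R_j\to\infty$, $G_j\ne\emptyset$ is $K$-regular in $R_j$, and
$|f_j|,|g_j|\le\one_{G_j}$. Let $\Sigma_j$ be the part of $R_j$ over the time
interval $[t_-,t_+]$ of $G_j$. By \eqref{reg}, the mean oscillation of $u$ is
uniformly bounded on the rectangles $R(z,K^{-1/p}l(R_j))$ with $z\in\Sigma_j$. By
the hypothesis on $b$, the mean oscillation of $b$ on these rectangles tends to
$0$ uniformly as $j\to\infty$.

Lemma \ref{net} now gives numbers $\beta_j$ with $\int_{G_j}|b-\beta_j|=o(|R_j|)$.
For every $s\in[1,\infty)$, the John--Nirenberg inequality gives
$\fint_{R_j}|b-\beta_j|^s\le C_s$. Hence $\int_{G_j}|b-\beta_j|^s=o(|R_j|)$ for all
such $s$. The desired estimate follows from the boundedness of
$I_\alpha^{\gamma+}:L^r\to L^q$ and the identity
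\[
\langle Tf_j,g_j\rangle=\sum_{i=0}^k(-1)^i\binom ki
\left\langle I_\alpha^{\gamma+}\left((b-\beta_j)^if_j\right),
(b-\beta_j)^{k-i}g_j\right\rangle.
\]

Next, we prove the necessity. Let $R_j\to\infty$ with $\sup_j\osc(u;R_j)<\infty$.
By Chebyshev's inequality, Remark \ref{trim}(i), and Proposition \ref{crit}(b), we
have $\tau(T;R_j)\to0$.

We use the median method as in \cite[Lemma 2.5]{C}. Suppose that $P\in\mathcal R$
and $P':=P+(0,(3+2^p)l(P)^p)$ both lie in $R_j$. The kernel of $I^{\gamma+}_\alpha$
is at least $c|P|^{\alpha-1}$ on $P\times P'$. Let $\beta$ be a median of $b$ on
$P'$. We test $T$ with $f=\one_{P'\cap\{b\le\beta\}}$ and
$g=\one_{P\cap\{b>\beta\}}$, and then with both inequalities reversed. This gives
\[
|P|^{1+\alpha}\osc(b;P)^k\le C|P|^\alpha\int_P|b-\beta|^k
\le C\tau(T;R_j)|R_j|^{1+\alpha}.
\]
Fix $\theta\in(\frac12,1)$. If $\kappa$ is small in terms of $\theta$, this
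estimate applies to every $P=R(z,\kappa l(R_j))$ with $z\in\theta R_j$. So
$\osc(b;\theta R_j)\to0$ by Lemma \ref{net}. By the Cauchy--Schwarz and
John--Nirenberg inequalities,
\[
\osc(b;R_j)\le2\fint_{R_j}|b-b_{\theta R_j}|
\le2\osc(b;\theta R_j)+C(1-\theta^d)^{\frac12}\sup_R\osc(b;R).
\]
Letting $j\to\infty$ and then $\theta\to1$, we conclude that $\osc(b;R_j)\to0$.
\end{proof}

\end{document}
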